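\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotically optimal colorings of projective planes from cyclotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the discrepancy of $\PG(2,q)$ is $(1+o(1))\sqrt q$ as $q$ runs through all prime powers. The same method gives approximate two-intersection sets of every density, and asymptotically extremal cuts in Paley graphs of prime order.
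\end{abstract}

\section{Introduction}
Color the points of a projective plane of order $q$ red and blue, and call the absolute difference between the numbers of red and blue points on a line its imbalance. The {\it discrepancy} of the plane is the minimum, over all colorings, of the largest imbalance. Projective planes are among the standard examples of discrepancy theory. An eigenvalue argument gives the lower bound $\sqrt q$, and Spencer \cite{Spe} proved the upper bound $K\sqrt q$ with an absolute constant $K$. See \cite{Pot} for an extension to regular hypergraphs, and \cite{BMSW} for recent work on two-colorings of planes, where Spencer's bound is quoted in the same form. If $q$ is a square, a partition of $\PG(2,q)$ into Baer subplanes yields the bound $\sqrt q+1$. For nonsquare $q$ the asymptotic value has, to our knowledge, remained undetermined. In this note we determine it:
\[
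\disc(\PG(2,q))=(1+o(1))\sqrt q\quad\text{for all prime powers }q.
\]

The colorings built from Baer subplanes are {\it two-intersection sets}, that is, their red points meet the lines in only two different numbers. The difference of these two numbers always divides $q$, so planes of prime order contain only trivial examples. For odd nonsquare $q$, nontrivial examples are very rare, see \cite{BD}. We show that approximate ones exist in every Desarguesian plane, with any prescribed density. In particular, there is a coloring in which {\it every} line has imbalance $(1+o(1))\sqrt q$.

Our construction shares its setting with that of Feng and Momihara \cite{FM}. For even $q$ they fuse the cyclotomic classes of order $M=q^2+q+1$ along a partition of $\Z_M$, chosen so that multiplication by the Singer difference set sends its parts to functions with few values. The character values of the Singer set are Gauss sums, and the Hasse-Davenport theorem keeps these sums under control when the field is changed. We also fuse the classes of order $M$, but we ask for few values only up to a small error. Where \cite{FM} uses a conic, we use the preimage of an arc of the unit circle under a character $\chi$ of $\Z_M$.

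This works when the Gauss sums of $\chi,\chi^2,\ldots,\chi^{2L}$ are nearly equal, for a large $L$. The idea of combining nearly equal Gauss sums with partial coloring is due to Schmidt \cite{Sch1,Sch2}, who applied it to Reed-Muller codes. He fixes the characteristic and the character, and lifts to an extension field of large degree. No such lifting is available for a plane of prime order. We fix the field and vary the character instead, using a quantitative form of the independence of Gauss sums established by Katz \cite{Ka88} and Rojas-Le\'on \cite{RL}.

A similar question arises for the Paley graph of prime order $p$. Eigenvalues bound its isoperimetric number from below by $(p-\sqrt p)/4$. Upper bounds were given in \cite{CKSSV,MMNT}, but we know of none that matches the coefficient of $\sqrt p$. We prove that this coefficient is correct, and obtain the corresponding result for the maximum cut.

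Section~\ref{sec:pre} collects the facts we need on Singer sets, partial colorings and Gauss sums. In Section~\ref{sec:par} we select the character and obtain a fractional partition of $\Z_M$. Section~\ref{sec:con} converts it into actual colorings and treats the Paley graphs. Throughout, $q$ is sufficiently large, logarithms are natural, and implied constants are absolute unless a subscript says otherwise.

\section{Preliminaries}\label{sec:pre}
Let $q$ be a power of the prime $p$, and put $E=\F_q$, $F=\F_{q^3}$ and $M=q^2+q+1$. Fix a primitive element $\omega$ of $F$. The points of $\PG(2,q)$ are the cyclotomic classes $\omega^iE^*$ of order $M$, which we identify with the elements $i\in\Z_M$. The {\it Singer set}
\[
T=\{i\in\Z_M:\,\Tr_{F/E}(\omega^i)=0\}
\]
has $q+1$ elements and satisfies $pT=T$. The lines are the translates $\ell_a=T-a$, $a\in\Z_M$. For a function $u$ on $\Z_M$, define
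\[
(Nu)(a)=\sum_{i\in\ell_a}u(i).
\]
Thus $N$ is a symmetric incidence matrix of the plane. With $\mathbf J$ the all-one matrix, we have
\begin{equation}\label{eq:N}
N\one=(q+1)\one,\qquad N^2=qI+\mathbf J.
\end{equation}
The discrepancy is the minimum of $\|Ny\|_\infty$ over all $y:\Z_M\to\{\pm1\}$.

Let $K$ be a finite field of order $Q$ with canonical additive character $\psi$. For a character $\chi$ of $K^*$, the {\it Gauss sum} and its normalization are
\[
G(\chi)=\sum_{x\in K^*}\chi(x)\psi(x),\qquad g(\chi)=G(\chi)/\sqrt Q.
\]
We have $|g(\chi)|=1$ for nonprincipal $\chi$, and $|g(\chi)|\le1$ always. We regard the characters of $\Z_M$ as the characters of $F^*$ that are trivial on $E^*$. If $\chi$ is such a character and is nonprincipal, then summing over each coset of $E^*$ gives $G(\chi)=q\chi(T)$. Hence
\begin{equation}\label{eq:singer}
N\chi=\sqrt q\,g(\chi)\,\overline\chi,\qquad g(\overline\chi)=\overline{g(\chi)},\qquad g(\chi^p)=g(\chi).
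\end{equation}

We shall use the partial coloring theorem of Lovett and Meka. They state it with $|x'_i|\ge1-\delta$ for an arbitrarily small $\delta>0$, and the form below follows by compactness.

\begin{thm}[\cite{LM}]\label{thm:LM}
Let $v_1,\ldots,v_m\in\R^b$ and $x\in[-1,1]^b$. Let $c_1,\ldots,c_m\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le b/16$. Then there is $x'\in[-1,1]^b$ such that $|\langle x'-x,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$, and $|x'_i|=1$ for at least $b/2$ indices $i$.
\end{thm}

The last ingredient is a bound for mixed moments of Gauss sums. Rojas-Le\'on \cite{RL} proves a more general bound with an unspecified constant. We need to know the constant, so we repeat his argument in our case.

\begin{lem}\label{lem:moment}
Let $K$ have order $Q$ and characteristic $p$. Let $a_1,\ldots,a_r$, $r\ge1$, be integers prime to $p$, no two of which have sum zero, and put $A=\sum_i|a_i|$. Then, for each $t\in K^*$,
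\[
\Bigl|\frac1{Q-1}\sum_{\chi\in\widehat{K^*}}\chi(t)\prod_{i=1}^rg(\chi^{a_i})\Bigr|\le\frac A{\sqrt Q}.
\]
\end{lem}
\noindent{\bf Proof:}
Let $Z\subset\mathbb G_m^r$ be defined by $\prod_ix_i^{a_i}=t^{-1}$. By orthogonality, the left side equals $Q^{-r/2}|\Sigma|$, where
\[
\Sigma=\sum_{x\in Z(K)}\psi(x_1+\cdots+x_r).
\]
We use the language of \cite[Chapter~8]{Ka90}. Let $\mathcal L_\psi$ be the Artin-Schreier sheaf on $\mathbb G_m$, let $[a]$ be the $a$-th power map, and let $\mathcal H$ be the $!$-convolution of the objects $[a_i]_*\mathcal L_\psi[1]$. The stalk of $\mathcal H$ at $t^{-1}$ in degree $k$ is
\[
H_c^{r+k}(Z_{\overline K},\mathcal L_{\psi(x_1+\cdots+x_r)}).
\]
Its weights are at most $r+k$ by Deligne's theorem \cite{Del}, and the alternating sum of the Frobenius traces is $\pm\Sigma$. It therefore suffices to show that this stalk vanishes for $k\ne-1$ and has dimension at most $A$ for $k=-1$.

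We may now work over $\overline K$. To finite multisets $X,Y$ of tame characters Katz attaches a hypergeometric complex $\Hyp(X;Y)$, and $!$-convolution of these complexes corresponds to union of the multisets. We need two facts.
\begin{enumerate}
\item[(a)] Let $a\ge1$ be prime to $p$, and let $X_a$ be the set of characters of order dividing $a$. Then $[a]_*\mathcal L_\psi[1]$ and $[-a]_*\mathcal L_\psi[1]$ are multiplicative translates of $\Hyp(X_a;\emptyset)$ and $\Hyp(\emptyset;X_a)$ respectively \cite[8.9.1]{Ka90}. This is the geometric form of the Hasse-Davenport product formula.
\item[(b)] The complex $\Hyp(X;Y)$ is perverse. If $X\ne Y$ and $c=|X\cap Y|$, its simple constituents are $c$ shifted Kummer sheaves and one nonpunctual object of generic rank $\max(|X|,|Y|)-c$ \cite[8.4.2, 8.4.7, 8.4.10]{Ka90}.
\end{enumerate}
By (a), $\mathcal H$ is a translate of some $\Hyp(X;Y)$ with $|X|+|Y|=A$. If $|a_i|$ is maximal, then the characters of exact order $|a_i|$ occur in only one of $X,Y$, because $-a_i$ is not in our list. Hence $X\neq Y$, and (b) applies. A simple nonpunctual perverse sheaf on a curve is concentrated in degree $-1$, and its stalks have dimension at most its generic rank. So $\mathcal H$ is concentrated in degree $-1$, with stalks of dimension at most $\max(|X|,|Y|)\le A$. \qed

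\section{A fractional partition of $\Z_M$, $M=q^2+q+1$}\label{sec:par}
From now on we put
\[
L=\left\lfloor\frac{\log q}{25\log\log q}\right\rfloor,\qquad \eta=\sqrt{\frac{\log L}{L}}.
\]
Then $L^{10L}\le q^{2/5}$, and $\eta$ has the order of magnitude $\log\log q/\sqrt{\log q}$. We begin by showing that small moments force simultaneous approximation.

\begin{lem}\label{lem:select}
Let $z_1,\ldots,z_d$, $d\le2L$, be functions from a nonempty finite set $X$ to the unit circle. Suppose that the average of $\prod_jz_j^{e_j}$ over $X$ has absolute value at most $q^{-2/5}$ for every nonzero $e\in\Z^d$ with all $|e_j|\le L^4$. Then some $x\in X$ satisfies $|z_j(x)-1|\le1/L$ for all $j$.
\end{lem}
\noindent{\bf Proof:}
Put $R=L^4$ and
\[
W=\prod_{j=1}^d\Bigl|\frac{1+z_j}2\Bigr|^{2R}=\prod_{j=1}^d\ \sum_{|e|\le R}4^{-R}\binom{2R}{R+e}z_j^e.
\]
The coefficients in the expansion of $W$ are nonnegative and have sum $1$. The constant term is at least $(2R+1)^{-2L}\ge L^{-9L}$. Hence the average of $W$ is at least $L^{-9L}-L^{-10L}$, and $W(x)\ge L^{-10L}$ for some $x$.

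On the unit circle we have $|(1+z)/2|^2=1-|z-1|^2/4$. If $|z_j(x)-1|>1/L$ for some $j$, then
\[
W(x)\le\exp\bigl(-R/(4L^2)\bigr)=\exp(-L^2/4)<L^{-10L}
\]
as $L$ is large, a contradiction. \qed

\medskip
The next lemma takes the place of an exact evaluation of Gauss sums.

\begin{lem}\label{lem:char}
For each $\ve\in\{\pm1\}$ there is a character $\chi$ of $\Z_M$, of order greater than $8L$, such that
\[
|g(\chi^j)-\ve|\le1/L\quad\text{for }1\le|j|\le2L.
\]
\end{lem}
\noindent{\bf Proof:}
Let $X$ be the set of characters of $\Z_M$ of order greater than $8L$. A cyclic group has at most $\sum_{m\le8L}m\le36L^2$ characters of order at most $8L$. For $1\le j\le2L$ with $p\nmid j$, define $z_j(\chi)=\ve g(\chi^j)$ on $X$.

Take a nonzero vector $e$ with all $|e_j|\le L^4$. By Eqn.~\eqref{eq:singer}, we have $\prod_jz_j^{e_j}=\pm\prod_ig(\chi^{a_i})$, where the list $(a_i)$ contains $|e_j|$ copies of $j$ or of $-j$, according to the sign of $e_j$. This list satisfies the hypotheses of Lemma~\ref{lem:moment} with $A\le3L^6$. Apply that lemma to $K=F$ and sum over $t\in E^*$. Only the characters trivial on $E^*$ survive, and we get
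\begin{equation}\label{eq:moment}
\Bigl|\frac1M\sum_{\chi\in\widehat{\Z_M}}\prod_ig(\chi^{a_i})\Bigr|\le\frac{(q-1)A}{q^{3/2}}\le\frac A{\sqrt q}.
\end{equation}
After removing the characters outside $X$, the average is $O(L^6/\sqrt q)$, which is less than $q^{-2/5}$. Lemma~\ref{lem:select} gives the required inequality for positive $j$ prime to $p$. The other values of $j$ follow from the last two identities in Eqn.~\eqref{eq:singer}. \qed

\medskip
We now smooth the characteristic function of an arc. Integrals over the unit circle are taken with total mass $1$.

\begin{lem}\label{lem:smooth}
There is a trigonometric polynomial $\kappa\ge0$ of degree less than $2L$, with $\int\kappa=1$, having the following property. If $\Gamma$ is an arc of measure $\delta$ and $\varphi=\one_\Gamma*\kappa$, then $0\le\varphi\le1$, $\int\varphi=\delta$, and
\[
\int\varphi(1-\varphi)\le\frac1L,\qquad\sum_{j\ne0}|\widehat\varphi(j)|=O(\log L).
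\]
\end{lem}
\noindent{\bf Proof:}
We use Jackson's kernel. Let $b_i$ be proportional to $\max(L-|i|,0)$, with $b_i\ge 0$ and $\sum_ib_i^2=1$, and put $\kappa(z)=|\sum_ib_iz^i|^2$. Since $\sum_{|i|<L}(L-|i|)^2\ge2L^3/3$, we have $\sum_i(b_{i+1}-b_i)^2\le3/L^2$. Therefore
\[
1\ge\widehat\kappa(j)=\sum_ib_ib_{i+j}=1-\frac12\sum_i(b_{i+j}-b_i)^2\ge1-\frac{3j^2}{2L^2}.
\]
As $\widehat\kappa(j)\ge0$, this gives $1-\widehat\kappa(j)^2\le\min(1,3j^2/L^2)$. The bound $|\widehat{\one_\Gamma}(j)|\le1/(\pi|j|)$ proves the last assertion. Together with Parseval's identity, it also yields
\[
\int\varphi(1-\varphi)=\sum_{j\ne0}|\widehat{\one_\Gamma}(j)|^2\bigl(1-\widehat\kappa(j)^2\bigr)\le\frac2{\pi^2}\sum_{j\ge1}\min\Bigl(\frac1{j^2},\frac3{L^2}\Bigr)\le\frac8{\pi^2L}.
\]
The remaining assertions hold because $\kappa$ is a probability density. \qed

\medskip
Composing $\varphi$ with $\chi$ gives the fractional partition on which our colorings are based.

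\begin{lem}\label{lem:frac}
Let $0<\delta<1$ and $\ve\in\{\pm1\}$. There are functions $u,u^*:\Z_M\to[0,1]$, both of mean $\delta$, such that $\sum u(1-u)$ and $\sum u^*(1-u^*)$ are at most $M/L$, and such that, uniformly on $\Z_M$,
\begin{align}
Nu&=\delta(q+1)+\ve\sqrt q\,(u^*-\delta)+O(\eta\sqrt q),\label{eq:u}\\
Nu^*&=\delta(q+1)+\ve\sqrt q\,(u-\delta)+O(\eta\sqrt q).\label{eq:ustar}
\end{align}
\end{lem}
\noindent{\bf Proof:}
Take $\chi$ from Lemma~\ref{lem:char} and $\varphi$ from Lemma~\ref{lem:smooth}, and put $u=\varphi\circ\chi$, $u^*=\varphi\circ\overline\chi$. The polynomials $\varphi$ and $\varphi(1-\varphi)$ have degree less than the order of $\chi$. Their averages over the values of $\chi$ thus equal their integrals, which proves the first assertions. By Eqn.~\eqref{eq:singer},
\[
Nu=\delta(q+1)+\sqrt q\sum_{0<|j|<2L}\widehat\varphi(j)\,g(\chi^j)\,\overline\chi^{\,j}.
\]
Replacing each $g(\chi^j)$ by $\ve$ introduces an error $O(\sqrt q\log L/L)$, and Eqn.~\eqref{eq:u} follows. The same computation with $\overline\chi$ gives Eqn.~\eqref{eq:ustar}. \qed

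\section{Colorings of $\PG(2,q)$ and Cuts of Paley Graphs}\label{sec:con}

\subsection{The Discrepancy of $\PG(2,q)$}
We first show that a function which is close to $0$ or $1$ at most points can be rounded at little cost. The first half of the proof follows Spencer \cite{Spe} and Potukuchi \cite{Pot}. The second half is the digit-by-digit rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lem}\label{lem:round}
Let $1/L\le\beta\le1$, and let $u:\Z_M\to[0,1]$ satisfy $\sum u(1-u)\le\beta M$. Then there is a set $S\subseteq\Z_M$ with
\[
\|N\one_S-Nu\|_\infty=O\Bigl(\sqrt{q\beta\log(2/\beta)}\Bigr).
\]
\end{lem}
\noindent{\bf Proof:}
We claim that if $1/L\le\alpha\le1$ and $B_0\subseteq\Z_M$ has at most $\alpha M$ elements, then there is a function $y$, equal to $\pm1$ on $B_0$ and to $0$ elsewhere, with
\begin{equation}\label{eq:her}
\|Ny\|_\infty=O\Bigl(\sqrt{q\alpha\log(2/\alpha)}\Bigr).
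\end{equation}
Start with $y=0$. At a given stage, let $B$ be the set of $i\in B_0$ with $|y(i)|<1$, and suppose that $b=|B|\ge1$. By Eqn.~\eqref{eq:N},
\[
\sum_a\Bigl(|\ell_a\cap B|-\frac{(q+1)b}M\Bigr)^2=q\Bigl(b-\frac{b^2}M\Bigr)\le qb.
\]
So at most $b/32$ lines meet $B$ in more than $(q+1)b/M+6\sqrt q$ points. Put $c_a=0$ for these lines and $c_a=4\sqrt{\log(32M/b)}$ for all others. Then $\sum_a\exp(-c_a^2/16)\le b/16$. Apply Theorem~\ref{thm:LM} to $y|_B$ and the characteristic vectors of the sets $\ell_a\cap B$. This at least halves $B$, and changes each line sum by at most
\[
4\sqrt{(q+1)\frac bM\log\frac{32M}b}+4\sqrt{6\sqrt q\,\log(32M)}.
\]
At stage $s=0,1,\ldots$ we have $b/M\le2^{-s}\alpha$, and there are $O(\log q)$ stages. The function $x\log(32/x)$ increases on $(0,1]$, so the total change is
\[
O\Bigl(\sqrt{q\alpha\log(2/\alpha)}+q^{1/4}(\log q)^{3/2}\Bigr).
\]
The second term is absorbed by the first, since $\alpha\ge1/L$. This proves the claim.

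Now let $u_0(i)\in\{0,1\}$ be an integer nearest to $u(i)$. For $w:\Z_M\to[0,1]$ put $D(w)=\sum_i|w(i)-u_0(i)|$. Then $D$ is an affine function of $w$, and $D(u)\le2\beta M$. Choose $m$ with $2^m\ge q+1$, and move each $u(i)$ towards $u_0(i)$ until it reaches a multiple of $2^{-m}$. The resulting function $w_m$ satisfies $D(w_m)\le2\beta M$ and $\|Nw_m-Nu\|_\infty\le1$.

Suppose that $t\ge1$, that $w_t$ takes values in $2^{-t}\Z\cap[0,1]$, and that $D(w_t)\le2\beta M$. Let $B_0$ be the set where $2^tw_t$ is odd. Each element of $B_0$ contributes at least $2^{-t}$ to $D(w_t)$, so the claim applies with $\alpha=\min(1,2^{t+1}\beta)$. Take $y$ as in Eqn.~\eqref{eq:her} and put
\[
w_{t-1}=w_t\pm2^{-t}y,
\]
with the sign chosen so that $D$ does not increase. Then $w_{t-1}$ takes values in $2^{1-t}\Z\cap[0,1]$, and
\[
\|Nw_{t-1}-Nw_t\|_\infty=O\Bigl(2^{-t/2}\sqrt{q\beta\log(2/\beta)}\Bigr).
\]
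The function $w_0$ is the characteristic function of a set $S$, and summing over $t$ completes the proof. \qed

\medskip
We can now prove our main result.

\begin{thm}\label{thm:disc}
As $q$ tends to infinity through the prime powers,
\[
\sqrt q\le\disc(\PG(2,q))\le\sqrt q\left(1+O\Bigl(\frac{\log\log q}{\sqrt{\log q}}\Bigr)\right).
\]
\end{thm}
\noindent{\bf Proof of Theorem~\ref{thm:disc}:}
For any $y:\Z_M\to\{\pm1\}$, Eqn.~\eqref{eq:N} gives $\|Ny\|_2^2=qM+(\sum y)^2\ge qM$. This is the lower bound.

For the upper bound, take $u,u^*$ from Lemma~\ref{lem:frac} with $\delta=1/2$ and $\ve=1$. Lemma~\ref{lem:round}, with $\beta=1/L$, gives a set $S$ with $N\one_S=Nu+O(\eta\sqrt q)$. By Eqn.~\eqref{eq:u}, the coloring $y=2\cdot\one_S-1$ satisfies
\[
Ny=\sqrt q\,(2u^*-1)+O(\eta\sqrt q).
\]
Since $|2u^*-1|\le1$, the theorem follows. \qed

\subsection{Approximate Two-Intersection Sets}
The proof above gives no lower bound for the imbalance of the few lines on which $u^*$ is near $1/2$. We control these lines by rounding twice, first on the lines and then on the points. A similar two-step use of partial coloring occurs in the construction of flat Littlewood polynomials \cite{BBMST}.

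\begin{thm}\label{thm:two}
Fix $0<\delta<1$ and $\ve\in\{\pm1\}$. In $\PG(2,q)$ there are a set $S$ of points and a set $S^*$ of lines, both of size $\delta q^2+O(q^{3/2})$, such that every line $\ell$ satisfies
\[
|\ell\cap S|=\delta q+O_\delta\Bigl(\frac{\sqrt q\,\log\log q}{(\log q)^{1/4}}\Bigr)+
\begin{cases}\ve(1-\delta)\sqrt q&\textup{ if }\ell\in S^*,\\
-\ve\delta\sqrt q&\textup{ if }\ell\notin S^*.\end{cases}
\]
\end{thm}
\noindent{\bf Proof of Theorem~\ref{thm:two}:}
Take $u,u^*$ from Lemma~\ref{lem:frac}, and apply Lemma~\ref{lem:round} to $u^*$ with $\beta=1/L$. We obtain $S^*\subseteq\Z_M$, which we identify with the set of lines $\ell_a$, $a\in S^*$. By Eqn.~\eqref{eq:ustar},
\begin{equation}\label{eq:Sstar}
N\one_{S^*}=\delta(q+1)+\ve\sqrt q\,(u-\delta)+O(\eta\sqrt q).
\end{equation}
Put $\delta'=|S^*|/M$. Averaging Eqn.~\eqref{eq:Sstar} over $\Z_M$ gives $(q+1)(\delta'-\delta)=O(\eta\sqrt q)$. Define
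\[
h=\frac\ve{\sqrt q}\,N(\one_{S^*}-\delta').
\]
Then $\|h-(u-\delta)\|_\infty\le c\eta$ for an absolute constant $c$. Since $\one_{S^*}-\delta'$ has mean zero, Eqn.~\eqref{eq:N} gives the exact identity
\[
Nh=\ve\sqrt q\,(\one_{S^*}-\delta').
\]

Let $\theta=c\eta/\min(\delta,1-\delta)$, which is less than $1$ for large $q$, and put $w=\delta+(1-\theta)h$. As $-\delta-c\eta\le h\le1-\delta+c\eta$, the function $w$ takes values in $[0,1]$. Moreover $w=u+O_\delta(\eta)$, so that $\sum w(1-w)=O_\delta(\eta M)$. Lemma~\ref{lem:round}, with $\beta$ a constant multiple of $\eta$, now gives a set $S$ with
\begin{align*}
N\one_S&=Nw+O_\delta\Bigl(\sqrt{q\eta\log(1/\eta)}\Bigr)\\
&=\delta(q+1)+\ve\sqrt q\,(\one_{S^*}-\delta)+O_\delta\Bigl(\sqrt{q\eta\log(1/\eta)}\Bigr).
\end{align*}
This is the required formula, because $\sqrt{\eta\log(1/\eta)}=O(\log\log q/(\log q)^{1/4})$. Averaging it over all lines gives the size of $S$, and the size of $S^*$ is $\delta'M$. \qed

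\begin{remark}
For $\delta=1/2$, every line has imbalance $(1+o(1))\sqrt q$. For general $\delta$, the number of incidences between $S$ and $S^*$ is
\[
\frac{q+1}M|S||S^*|+(\ve+o(1))\,\delta(1-\delta)\,q^{5/2}.
\]
So the eigenvalue bound for incidences \cite{Hae} is asymptotically attained in both directions, with its exact constant, even when $q$ is prime.
\end{remark}

\subsection{Cuts of Paley Graphs}
Let $p\equiv1\pmod4$ be a prime, and let $\lambda$ be the quadratic character of $\F_p$. In the Paley graph, $x$ and $x'$ are adjacent when $\lambda(x-x')=1$. Write $e(S)$ for the number of edges between a vertex set $S$ and its complement. The {\it isoperimetric number} is the minimum of $e(S)/|S|$ over $0<|S|\le p/2$.

\begin{thm}\label{thm:paley}
For each $\ve\in\{\pm1\}$ there is a set $S\subset\F_p$ of size $(p-1)/2$ with
\[
e(S)=\frac{p^2-\ve p^{3/2}}8+O\Bigl(\frac{p^{3/2}\log\log p}{\log p}\Bigr).
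\]
The Paley graph has isoperimetric number $\frac14\bigl(p-(1+o(1))\sqrt p\bigr)$ and maximum cut $\frac18\bigl(p^2+(1+o(1))p^{3/2}\bigr)$.
\end{thm}
\noindent{\bf Proof of Theorem~\ref{thm:paley}:}
The matrix $C=(\lambda(x-x'))$ is symmetric, has zero diagonal, and satisfies $C\one=0$ and $C^2=pI-\mathbf J$. If $y=2\cdot\one_S-1$ and $m=\sum y$, then
\begin{equation}\label{eq:cut}
8e(S)=p^2-m^2-\langle y,Cy\rangle,\qquad|\langle y,Cy\rangle|\le\frac{p^2-m^2}{\sqrt p}.
\end{equation}
Since $p^2-m^2=4|S|(p-|S|)$, it follows that the isoperimetric number is at least $(p-\sqrt p)/4$ and that the maximum cut is at most $(p^2+p^{3/2})/8$. Thus only the first assertion needs proof.

Define $L$ as before, with $q=p$. Extend the characters of $\F_p^*$ by zero, and let $X$ be the set of those of order greater than $8L$. For $\chi\in X$ and odd $j$ with $|j|<2L$, we have $C\chi^j=J_j\,\chi^j\lambda$, where $J_j=\sum_x\chi^j(x)\lambda(1-x)$ is a Jacobi sum. By \cite[Theorems~2.1.3 and 2.1.4]{BEW},
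\[
J_j=\sqrt p\;\chi^j(4)\,g(\chi^j)^2g(\chi^{-2j}),\qquad J_{-j}=\overline{J_j}.
\]
Put $z_j=\ve\,\ii^{-j}J_j/\sqrt p$ for odd $j$ with $0<j<2L$, where $\ii=\sqrt{-1}$. A nontrivial monomial in the $z_j$, with exponents at most $L^4$ in absolute value, is a fixed root of unity times $\chi(t)\prod_ig(\chi^{a_i})$ for some $t\in\F_p^*$. No two of the $a_i$ have sum zero, because the $j$ are odd, and $A\le4L^6$. By Lemma~\ref{lem:moment}, the average of this monomial over $X$ is $O(L^6/\sqrt p)$. Lemma~\ref{lem:select} therefore gives $\chi\in X$ with
\begin{equation}\label{eq:jac}
|J_j-\ve\,\ii^j\sqrt p|\le\sqrt p/L\quad\text{for all odd $j$ with }|j|<2L.
\end{equation}

Take $\varphi$ from Lemma~\ref{lem:smooth} with $\delta=1/4$, and put $\rho(z)=\varphi(z)-\varphi(-z)$. This polynomial has only odd frequencies. Four quarter circles tile the circle, so $\sum_{k=0}^3\varphi(\ii^kz)=1$. Hence
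\[
|\rho(z)|+|\rho(\ii z)|\le1,\qquad\int\rho^2\ge2\int\varphi^2-2\int\varphi(1-\varphi)\ge\frac12-\frac4L.
\]
Define real functions on $\F_p$, vanishing at $0$, by
\[
U=\rho(\chi)=\sum_j\widehat\rho(j)\chi^j,\qquad V=\lambda\,\rho(\ii\chi)=\sum_j\ii^j\widehat\rho(j)\chi^j\lambda.
\]
The characters in these two sums are distinct and nonprincipal. Thus $f=U+V$ satisfies
\[
|f|\le1,\qquad\sum f=0,\qquad\|f\|_2^2\ge(p-1)(1-8/L).
\]
By Eqn.~\eqref{eq:jac}, $\|CU-\ve\sqrt p\,V\|_2\le p/L$. Applying $C$ and using $C^2U=pU$, we also get $\|CV-\ve\sqrt p\,U\|_2\le p/L$. Therefore $\|Cf-\ve\sqrt p\,f\|_2\le2p/L$, and
\[
\ve\langle f,Cf\rangle=(1-O(1/L))\,p^{3/2}.
\]

Choose independent random signs $y(x)$ with means $f(x)$, and put $m=\sum y$. The expectation of $\langle y,Cy\rangle$ is $\langle f,Cf\rangle$, and that of $m^2$ is at most $p$. So for some outcome,
\[
\ve\langle y,Cy\rangle-m^2\ge(1-O(1/L))\,p^{3/2}.
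\]
As $|\langle y,Cy\rangle|\le p^{3/2}$, this forces $|m|\le p^{3/4}$. Change at most $p^{3/4}$ signs to make $m=-1$. Since $C$ has norm $\sqrt p$, this alters $\langle y,Cy\rangle$ by $O(p^{11/8})$. The set $S=\{x:y(x)=1\}$ has size $(p-1)/2$, and Eqn.~\eqref{eq:cut} gives the stated value of $e(S)$. \qed

\section{Concluding Remarks}
We have shown that the eigenvalue bounds for the discrepancy of $\PG(2,q)$, and for the cuts of the Paley graphs of prime order, are asymptotically exact. Subfields, which supply the classical extremal examples for square orders, play no part in the proofs.

The proof of Theorem~\ref{thm:disc} applies equally to points and hyperplanes of $\PG(d,q)$, $d\ge2$. Put $n=q^{d-1}$. There are between $n$ and $2n^2$ points, and a hyperplane contains between $n$ and $2n$ of them. Eqn.~\eqref{eq:singer} and Eqn.~\eqref{eq:moment} hold with $\sqrt n$ in place of $\sqrt q$, and $N^2-nI$ is a positive multiple of $\mathbf J$. Nothing else was used, so the discrepancy is $(1+o(1))\,q^{(d-1)/2}$. For $q=2$ and $d\to\infty$, this is Schmidt's theorem \cite{Sch1}.

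Our error terms decay slowly, because the method can prescribe only about $\log q/\log\log q$ Gauss sums at once. We do not know whether the discrepancy of $\PG(2,p)$ is $\sqrt p+O(p^{1/2-c})$ for some $c>0$. Our construction also depends on the field, and it leaves open whether every projective plane of order $q$ has discrepancy $(1+o(1))\sqrt q$.

\begin{thebibliography}{99}
\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, M. Tiba, Flat Littlewood polynomials exist, {\it Ann. of Math.} {\bf 192} (2020), 977--1004.
\bibitem{BD} L. M. Batten, J. M. Dover, Some sets of type $(m,n)$ in cubic order planes, {\it Des. Codes Cryptogr.} {\bf 16} (1999), 211--213.
\bibitem{BEW} B. C. Berndt, R. J. Evans, K. S. Williams, {\it Gauss and Jacobi Sums}, Wiley, 1998.
\bibitem{BMSW} A. Blokhuis, \'A. Mark\'o, T. Sz\H{o}nyi, Zs. Weiner, Two-coloring the points of a projective plane, arXiv:2610.41357.
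\bibitem{CKSSV} K. Cramer, M. Krebs, N. Shabazi, A. Shaheen, E. Voskanian, The isoperimetric and Kazhdan constants associated to a Paley graph, {\it Involve} {\bf 9} (2016), 293--306.
\bibitem{Del} P. Deligne, La conjecture de Weil II, {\it Publ. Math. IH\'ES} {\bf 52} (1980), 137--252.
\bibitem{FM} T. Feng, K. Momihara, Three-class association schemes from cyclotomy, {\it J. Combin. Theory Ser. A} {\bf 120} (2013), 1202--1215.
\bibitem{Hae} W. H. Haemers, Interlacing eigenvalues and graphs, {\it Linear Algebra Appl.} {\bf 226--228} (1995), 593--616.
\bibitem{Ka88} N. M. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.
\bibitem{Ka90} N. M. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.
\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi, Discrepancy of set-systems and matrices, {\it European J. Combin.} {\bf 7} (1986), 151--160.
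\bibitem{LM} S. Lovett, R. Meka, Constructive discrepancy minimization by walking on the edges, {\it SIAM J. Comput.} {\bf 44} (2015), 1573--1582.
\bibitem{MMNT} J. Min\'a\v{c}, L. Muller, T. T. Nguyen, N. D. T\^an, On the Paley graph of a quadratic character, arXiv:2212.02005.
\bibitem{Pot} A. Potukuchi, A spectral bound on hypergraph discrepancy, arXiv:1907.04117.
\bibitem{RL} A. Rojas-Le\'on, Equidistribution and independence of Gauss sums, arXiv:2207.12439.
\bibitem{Sch1} K.-U. Schmidt, Asymptotically optimal Boolean functions, {\it J. Combin. Theory Ser. A} {\bf 164} (2019), 50--59.
\bibitem{Sch2} K.-U. Schmidt, Highly nonlinear functions over finite fields, {\it Finite Fields Appl.} {\bf 63} (2020), 101640.
\bibitem{Spe} J. Spencer, Coloring the projective plane, {\it Discrete Math.} {\bf 73} (1988/89), 213--220.
\end{thebibliography}

\end{document}
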